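\documentclass[journal,onecolumn,11pt]{IEEEtran}

\usepackage{times}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\providecommand{\E}{{\sf E}}
\providecommand{\Rs}{{\mathbb R}}
\providecommand{\T}{{\sf T}}
\providecommand{\Cs}{{\sf C}}
\providecommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Costa's Entropy-Power Inequality with a Non-Gaussian Increment and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Costa's entropy-power inequality (EPI) compares three random vectors that differ by two Gaussian increments. This paper determines when it survives the replacement of the second increment by an arbitrary random vector of the same power. The answer follows from an extremal entropy inequality that holds in every dimension and for all values of its weights. The proof attaches a spectral measure to a hypothetical non-Gaussian maximizer and then compares value functions as the noise levels vary. As an application, we find the secrecy capacity region of the weak Gaussian Z-interference channel in which the interfering message is confidential and the other encoder is deterministic. The result covers every cross gain below one and every power of the confidential link. It requires the signal-to-noise ratio of the other link to exceed an explicit threshold, which is below 6~dB and tends to zero with the cross gain. For the same channel without secrecy, we identify an explicit part of the boundary of the capacity region, and we approximate the whole region with a gap that vanishes as the interferer's power grows.
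\end{abstract}

\begin{IEEEkeywords}
Entropy-power inequality (EPI), extremal entropy inequality, Fisher information, Gaussian interference channel, information-theoretic security
\end{IEEEkeywords}

\section{Introduction}

Many converse proofs for Gaussian networks rest on the entropy-power inequality (EPI) of Shannon \cite{Sha} and Stam \cite{Sta}. The degraded broadcast channel \cite{Ber} and the wire-tap channel \cite{LH} are the standard examples. For a random $n$-vector $X$, let $N(X)=\frac{1}{2\pi e}\exp[\frac2n h(X)]$. If $Z$ is independent of $X$ and Gaussian with covariance $bI$, the EPI reads $N(X+Z)\ge N(X)+b$.

Costa \cite{Cos1} strengthened this bound in the course of his work on the interference channel \cite{Cos2}. If $V$ is a further independent Gaussian vector with covariance $PI$, then
\begin{equation}
N(X+Z)\ \ge\ \frac{P}{b+P}\,N(X)+\frac{b}{b+P}\,N(X+Z+V). \label{eq:costa}
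\end{equation}
Liu, Liu, Poor and Shamai \cite{LLPS} allowed the two increments to have non-proportional covariances. (Their inequality needs a commutation hypothesis, which holds in their application \cite{CHW}.) They deduced an extremal entropy inequality and, from it, the secrecy capacity regions of degraded vector broadcast channels.

In these results both increments are noise. In an interference network the second increment is another user's codeword, and all that is known about it is its power. This is the main obstacle to using \eqref{eq:costa} on the problem for which it was devised. Our first result says exactly when the obstacle can be removed. For $u,s>0$ put
\begin{equation*}
\zeta(u):=\frac{(1+u)\log(1+u)}{u}-1,\qquad \xi(s):=\frac{\log(1+s)}{s}.
\end{equation*}
The function $\zeta$ increases from $0$ to $\infty$, and $\xi$ decreases from $1$ to $0$.

\begin{theorem}[Costa's EPI with an arbitrary increment]\label{thm:epi}
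Let $b,P>0$, and let $X$, $Z$ and $V$ be independent random $n$-vectors. Suppose that $X$ has finite second moment and finite entropy, $Z$ is Gaussian with covariance $bI$, and $\E|V|^2\le nP$. Let
\begin{equation*}
s:=\frac{N(X+Z)}{N(X)}-1,\qquad u:=\frac{P}{b}\cdot\frac{s}{1+s}.
\end{equation*}
If $\zeta(u)\ge\xi(s)$, then \eqref{eq:costa} holds. Conversely, for every pair $(u,s)$ with $\zeta(u)<\xi(s)$, there are $n$, $X$ and $V$ with these values of $u$ and $s$ for which \eqref{eq:costa} fails.
\end{theorem}

When $X$ is white Gaussian, $u$ is the signal-to-interference-plus-noise ratio of $V$. The counterexamples in the converse part are Gaussian vectors that use different powers on different coordinates. Theorem~\ref{thm:ext} below shows that nothing else can go wrong: after such power control is taken into account, Gaussian vectors are extremal for all parameters.

The closest earlier work is the following. Courtade \cite{Cou} proved an extension of \eqref{eq:costa} that admits non-Gaussian $V$. It involves $N(V)$, which vanishes for a codebook. Polyanskiy and Wu \cite{PW} treated nearly Gaussian increments by Wasserstein continuity and settled the corner point claimed in \cite{Cos2}. Gohari and Nair \cite{GN} improved the outer bounds for the Z-interference channel. Costa, Nair, Ng and Wang \cite{CNNW} conjectured Gaussian optimality for the combination of entropies studied here, under a covariance constraint on $V$, and Gohari, Nair and Ng \cite{GNN} proved it when the weight on $h(X+Z+V)$ is large. J.~Liu \cite{Liu} then showed that the conjecture is false in general. He also showed that the Gaussian points which survive power control are locally stable, and asked about their global optimality. Theorem~\ref{thm:ext} is a global statement of this kind, for the form of the problem in which both vectors pay for their total power.

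Our proof starts from a maximizer, as in \cite{GeN}, but uses no tensorization. We show instead that the optimal value, as a function of two noise variances and one price, satisfies a differential inequality for which the Gaussian value is the equality case. The final comparison is the one used for viscosity solutions \cite{CL}. Mourrat \cite{Mou} has used Hamilton--Jacobi equations in a similar spirit to compute limiting mutual informations.

Section~\ref{sec:sum} states the extremal inequality and the coding theorems. Section~\ref{sec:ext} proves the extremal inequality, and Section~\ref{sec:epi} deduces Theorem~\ref{thm:epi}. Sections~\ref{sec:sec} and~\ref{sec:zic} prove the coding theorems. Section~\ref{sec:con} lists what remains open.

\section{Summary of Main Results}\label{sec:sum}

Logarithms are natural, and $\Cs(x):=\frac12\log(1+x)$. For random $n$-vectors we write
\begin{equation*}
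\ip{A}{B}:=\tfrac1n\E[A^\T B],\qquad \|A\|^2:=\ip AA,\qquad H(A):=\tfrac2n h(A).
\end{equation*}
The symbol $Z_t$ denotes a centered Gaussian vector with covariance $tI$, independent of the inputs. The score of a vector $A$ with density $p$ is the random vector $\nabla\log p(A)$, and $J(A)$ is its squared norm $\|\cdot\|^2$. Let $A$ have finite second moment, and let $\rho$ be the score of $A+Z_t$. We use the standard facts
\begin{equation}
\E[Z_t\,|\,A+Z_t]=-t\rho,\qquad \frac{d}{dt}H(A+Z_t)=J(A+Z_t)\le\frac1t. \label{eq:std}
\end{equation}

\subsection{An Extremal Entropy Inequality}

\begin{theorem}\label{thm:ext}
Let $0<b\le a$ and $\alpha,\mu,\lambda\ge0$. Let $X$ and $V$ be independent random $n$-vectors with finite second moments and $h(X)>-\infty$. Then
\begin{multline}
\alpha\bigl[H(X+Z_a+V)-H(X+Z_a)\bigr]-\bigl[H(X+Z_b)-H(X)\bigr]\\
-\mu\|X\|^2-\lambda\|V\|^2\ \le\ \sup_{q>0,\ p\ge0}L(q,p), \label{eq:ext}
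\end{multline}
where
\begin{equation*}
L(q,p):=\alpha\log\Bigl(1+\frac{p}{q+a}\Bigr)-\log\Bigl(1+\frac bq\Bigr)-\mu q-\lambda p.
\end{equation*}
\end{theorem}

The number $L(q,p)$ is the left side of \eqref{eq:ext} for white Gaussian vectors of variances $q$ and $p$, so the bound is sharp. The function $L$ is not concave and can have two maximizers. For $a=b$, the entropies in \eqref{eq:ext} are those of \cite{CNNW}, with the first receiver's noise absorbed into $X$. The counterexamples of \cite{Liu} are consistent with Theorem~\ref{thm:ext}, because they beat a single Gaussian pair of prescribed power and not the concave envelope.

\subs\
\subsection{Applications to the Gaussian Z-Interference Channel}

Consider the memoryless channel
\begin{equation}
Y_1=X_1+G_1,\qquad Y_2=X_2+\sqrt\eta\,X_1+G_2, \label{eq:ch}
\end{equation}
where $G_1$ and $G_2$ are standard Gaussian and $0<\eta<1$. Transmitter $k$ sends an independent uniform message $W_k$ to receiver $k$, with average power at most $P_k>0$. From now on $X_k$ and $Y_k$ denote blocks of length $n$.

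In the first scenario, $W_1$ must be hidden from receiver 2:
\begin{equation}
\tfrac1nI(W_1;Y_2)\to0. \label{eq:secr}
\end{equation}
Encoder 1 may randomize. Encoder 2 is deterministic, so the second link is an ordinary link that does not jam its own receiver. Interference channels with confidential messages were introduced in \cite{LMSY}, and the one-sided case was studied in \cite{LYT}. The present model is that of Bustin, Vaezi, Schaefer and Poor \cite{BVSP}. They gave a Sato-type outer bound for it and showed that a stochastic second encoder leads to a different problem. Let
\begin{equation*}
f(x):=\Cs(x)-\Cs(\eta x).
\end{equation*}

\begin{theorem}\label{thm:sec}
Suppose that
\begin{equation}
\zeta(P_2)\ \ge\ \frac{\eta\log(1/\eta)}{1-\eta}. \label{eq:cond}
\end{equation}
Then for every $P_1$, the secrecy capacity region of \eqref{eq:ch} is the closure of the set of nonnegative pairs with
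\begin{equation}
R_1\le tf(x)+(1-t)f(x'),\qquad R_2\le t\,\Cs\Bigl(\frac{P_2}{t(1+\eta x)}\Bigr) \label{eq:region}
\end{equation}
for some $0<t\le1$ and $0\le x\le x'$ with $tx+(1-t)x'\le P_1$.
\end{theorem}

An optimal scheme thus has two time slots. In the first, both links are active and receiver 2 treats interference as noise. In the second, link 2 is silent. Condition \eqref{eq:cond} does not involve $P_1$, and it holds for every $\eta$ when $P_2\ge3.93$. For $\eta=0.5$, $0.1$ and $0.01$, it holds when $P_2\ge2.21$, $0.61$ and $0.1$, respectively.

In the second scenario there is no secrecy constraint. Superposition coding \cite{HK} with private power $x\in[0,P_1]$ achieves
\begin{equation}
R_2(x):=\Cs\Bigl(\frac{P_2}{1+\eta x}\Bigr),\qquad R_1(x):=f(x)+\Cs(\eta P_1+P_2)-R_2(x). \label{eq:sup}
\end{equation}
Power control can improve on these rates \cite{Cos3}.

\begin{theorem}\label{thm:zic}
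Consider \eqref{eq:ch} without the constraint \eqref{eq:secr}.
\begin{enumerate}
\item Let $x\in[0,P_1]$, $u=P_2/(1+\eta x)$ and $s=(1-\eta)/(\eta(1+x))$. If $\zeta(u)\ge\xi(s)$, then every achievable pair satisfies
\begin{equation*}
R_1+\beta R_2\le R_1(x)+\beta R_2(x),\qquad \beta:=1+\frac{s(1+u)}{u}.
\end{equation*}
If $\zeta(u)\ge\xi(s)$ holds at $x=P_1$, the capacity region is the union over $x\in[0,P_1]$ of the rectangles $[0,R_1(x)]\times[0,R_2(x)]$.
\item Assume \eqref{eq:cond}. If $(R_1,R_2)$ is achievable, then $((R_1-\Gamma)_+,R_2)$ is achievable by Gaussian superposition coding with power control, where
\begin{equation*}
\Gamma:=\frac12\log\frac{1+\eta P_1+P_2}{\eta(1+P_1)}.
\end{equation*}
The gap $\Gamma$ tends to zero as $P_1\to\infty$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

The EPI and the bound $N(X)\le\|X\|^2$ give
\begin{equation}
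H(X)-H(X+Z_b)-\mu\|X\|^2\le\sup_{q>0}\Bigl[-\log\Bigl(1+\frac bq\Bigr)-\mu q\Bigr]. \label{eq:alpha0}
\end{equation}
This proves the theorem for $\alpha=0$. If $\lambda=0<\alpha$, the right side of \eqref{eq:ext} is infinite. Otherwise we multiply all vectors by $\sqrt{\lambda/\alpha}$, which rescales $a$, $b$ and $\mu$ and reduces us to $\lambda=\alpha>0$. We fix $n$ and $\alpha$, and let the remaining parameters vary.

We need two regularity facts, proved in the Appendix.

\begin{lemma}\label{lem:reg}
Let $t>0$.
\begin{enumerate}
\item Let $(A,B)$ have finite second moments and be independent of $Z_t$, and let $\rho$ be the score of $A+Z_t$. Then $\frac{d}{dr}H(A+rB+Z_t)|_{r=0}=-2\ip{\rho}{B}$.
\item If $A_j\to A$ in distribution and $\sup_j\|A_j\|<\infty$, then $H(A_j+Z_t)\to H(A+Z_t)$.
\end{enumerate}
\end{lemma}

\emph{Step 1--The two value functions.} For $\pi=(a,b,\mu)$, let $\Phi_\pi(X,V)$ be the left side of \eqref{eq:ext} with $\lambda=\alpha$, and let $v(\pi)$ be its supremum. Put
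\begin{equation*}
\gamma(y):=\max_{p\ge0}\Bigl[\log\Bigl(1+\frac py\Bigr)-p\Bigr]=
\begin{cases}y-1-\log y,&y\le1,\\0,&y\ge1.\end{cases}
\end{equation*}
The maximum is attained only at $p=(1-y)_+$. The right side of \eqref{eq:ext} is $g(\pi):=\sup_{q>0}F_\pi(q)$, where
\begin{equation*}
F_\pi(q):=\alpha\gamma(q+a)-\log\Bigl(1+\frac bq\Bigr)-\mu q.
\end{equation*}
Clearly $g\le v$. We must show that $v=g$.

We have
\begin{equation}
H(X+Z_a+V)-H(X+Z_a)=\tfrac2nI(V;X+Z_a+V)\le\log\Bigl(1+\frac{\|V\|^2}{a}\Bigr). \label{eq:cap}
\end{equation}
Together with \eqref{eq:alpha0}, this shows that
\begin{equation}
v=g\quad\text{when }a\ge1. \label{eq:face1}
\end{equation}
Since $|\gamma'(y)|\le1/y$, it also shows that
\begin{equation}
\alpha\gamma(a)-\Bigl(\frac\alpha a+1+\mu\Bigr)\sqrt b\le F_\pi(\sqrt b)\le g(\pi)\le v(\pi)\le\alpha\gamma(a). \label{eq:face2}
\end{equation}

By \eqref{eq:std}, $\Phi_\pi$ is locally Lipschitz in $(a,b)$, uniformly in $X$, $V$ and $\mu$. As a function of $\mu\ge0$, $v$ is finite, convex, nonincreasing and lower semicontinuous, hence continuous. So $v$ is jointly continuous, and the same argument applies to $g$. By \eqref{eq:face2}, both extend continuously to $b=0$, where they equal $\alpha\gamma(a)$.

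\emph{Step 2--First-order conditions.} Let $\mu>0$. By \eqref{eq:cap}, a maximizing sequence has bounded second moments, so a subsequence converges in distribution to an independent pair. The three smoothed entropies converge by Lemma~\ref{lem:reg}. The term $-\|V\|^2$ is upper semicontinuous. So is $H(X)-\mu\|X\|^2$, which is a constant minus $2/n$ times the relative entropy of $X$ with respect to a Gaussian law. Hence a maximizer $(X,V)$ exists. Both vectors are centered, since centering would otherwise increase $\Phi_\pi$.

Construct $Z_a$ from $Z_b$ by adding an independent Gaussian vector, and put
\begin{equation*}
S_b:=X+Z_b,\qquad S_a:=X+Z_a,\qquad Y:=S_a+V.
\end{equation*}
Let $\rho_b$, $\rho_a$ and $\rho_Y$ be their scores, and let
\begin{equation*}
d:=\rho_a-\rho_Y,\qquad e:=\E[d\,|\,X],\qquad D:=\|d\|^2.
\end{equation*}

Let $\varphi$ be a smooth compactly supported vector field, and replace $X$ by $X+r\varphi(X)$. For small $r$, this changes $h(X)$ by $\E\log\det(I+r\nabla\varphi(X))$. By Lemma~\ref{lem:reg}, the vanishing of the derivative at $r=0$ reads
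\begin{equation}
\tfrac1n\E[\operatorname{div}\varphi(X)]=-\ip{\rho_0}{\varphi(X)},\qquad \rho_0:=\alpha e+\E[\rho_b\,|\,X]-\mu X. \label{eq:EL}
\end{equation}
Thus $\rho_0$ is a square-integrable score for $X$ in the weak sense. Applying \eqref{eq:EL} to translates of $\varphi$ and averaging, we obtain
\begin{equation}
\E[\rho_0|S_b]=\rho_b,\qquad \E[\rho_0|S_a]=\rho_a,\qquad \E[\rho_0|Y]=\rho_Y. \label{eq:proj}
\end{equation}
Applying it to smooth truncations of the identity map gives $\ip{\rho_0}{X}=-1$.

Since $\E[\rho_0|S_a,V]=\rho_a$, we have $\rho_Y=\E[\rho_a|Y]$. So $d$ is orthogonal to every square-integrable function of $Y$. As $d$ is a function of $(S_a,V)$,
\begin{equation}
D=J(S_a)-J(Y)=\ip{d}{\rho_a}=\ip{d}{\rho_0}=\ip{e}{\rho_0}. \label{eq:D}
\end{equation}

Next replace $V$ by $(1+r)V$. This gives $-\ip{\rho_Y}{V}=\|V\|^2$, that is,
\begin{equation}
\ip dV=\|V\|^2. \label{eq:dV}
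\end{equation}
By \eqref{eq:std}, $\ip{d}{Z_a}=-aJ(S_a)+aJ(Y)=-aD$. Expanding $\ip dY=0$, we get
\begin{equation}
\|V\|^2=aD-\ip eX. \label{eq:P}
\end{equation}

Finally, let $\psi:=\E[d\,|\,S_a]$. Then $\E[\psi|X]=e$. Since $V$ is centered and independent of $S_a$, \eqref{eq:dV} gives $\ip{d-\psi}{V}=\|V\|^2$, and therefore $\|d-\psi\|^2\ge\|V\|^2$. Hence
\begin{equation}
D\ge\|V\|^2+\|\psi\|^2. \label{eq:bessel}
\end{equation}

\emph{Step 3--A spectral measure.} On the Hilbert space of square-integrable $\Rs^n$-valued functions of $X$, define
\begin{equation*}
K\varphi:=\E\bigl[\,\E[\varphi|S_b]\,\big|\,X\bigr].
\end{equation*}
This operator is self-adjoint, and $\ip{\varphi}{K\varphi}=\|\E[\varphi|S_b]\|^2$, so $0\le K\le1$. It is injective, because convolution with a Gaussian density is injective on finite signed measures. If $K\varphi=\varphi$, then $\varphi$ is almost surely a function of $S_b$. The law of $(X,S_b)$ is equivalent to the product of its marginals, so such a $\varphi$ is constant. Since $X$ is centered, its spectral measure $\sigma$ under $K$ is therefore concentrated on $(0,1)$.

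Change the spectral variable from $k$ to $q$ by $k=q/(q+b)$, and write $\phi(Q)$ for the operator that corresponds to a function $\phi$ of $q$. Define a measure on $(0,\infty)$ by $\nu(dq):=\sigma(dk)/q$. Then
\begin{equation}
\ip{\phi_1(Q)X}{\phi_2(Q)X}=\int q\,\phi_1(q)\phi_2(q)\,d\nu \label{eq:calc}
\end{equation}
whenever both vectors are square integrable.

By \eqref{eq:std} and \eqref{eq:proj}, $\E[X|S_b]=S_b+b\rho_b$ and $K\rho_0=\E[\rho_b|X]$. Hence $KX=X+bK\rho_0$, and injectivity gives
\begin{equation*}
\rho_0=-\tfrac1b(K^{-1}-1)X=-Q^{-1}X,\qquad K\rho_0=-(Q+b)^{-1}X.
\end{equation*}
The identity $\ip{\rho_0}{X}=-1$ now says that $\nu$ is a probability measure. Both $q$ and $1/q$ are $\nu$-integrable, because $X$ and $\rho_0$ are square integrable. (If $X$ is Gaussian, $\nu$ is the empirical distribution of the eigenvalues of its covariance matrix.)

Define
\begin{equation*}
\varepsilon(q):=\frac1\alpha\Bigl(\frac1q-\frac1{q+b}-\mu\Bigr),\qquad m(q):=\frac1{q+a}-1.
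\end{equation*}
The definition of $\rho_0$ in \eqref{eq:EL} becomes $e=-\varepsilon(Q)X$. From \eqref{eq:proj}, \eqref{eq:D}, \eqref{eq:P} and \eqref{eq:calc},
\begin{equation}
\|X\|^2=\int q\,d\nu,\quad J(S_b)=\int\frac{d\nu}{q+b},\quad D=\int\varepsilon\,d\nu,\quad \|V\|^2=\int(q+a)\varepsilon\,d\nu. \label{eq:moments}
\end{equation}

It remains to bound $\|\psi\|^2$ from below. This is where the ordering $a\ge b$ is used. Let $\psi_b:=\E[\psi|X,Z_b]$, which is a function of $S_b$ with $\E[\psi_b|X]=e$. Given $X$, expand $\psi$ in Hermite polynomials of $Z_a$. The term of degree zero is $e$. Conditioning on $Z_b$ preserves the orthogonality of different degrees and multiplies the squared norm of the term of degree $j$ by $(b/a)^j$. Hence
\begin{equation}
\|\psi\|^2-\|e\|^2\ge\frac ab\bigl(\|\psi_b\|^2-\|e\|^2\bigr). \label{eq:herm}
\end{equation}
For every square-integrable function $\varphi$ of $X$,
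\begin{equation*}
\|\psi_b\|^2\ge2\ip{\psi_b}{\E[\varphi|S_b]}-\|\E[\varphi|S_b]\|^2=2\ip e\varphi-\ip{\varphi}{K\varphi}.
\end{equation*}
Taking for $\varphi$ the spectral truncations of $K^{-1}e$, we get $\|\psi_b\|^2\ge\int(q+b)\varepsilon^2d\nu$. Since $\|e\|^2=\int q\varepsilon^2d\nu$, \eqref{eq:herm} gives $\|\psi\|^2\ge\int(q+a)\varepsilon^2d\nu$. Substituting this and \eqref{eq:moments} into \eqref{eq:bessel}, we conclude that
\begin{equation}
\int\kappa\,d\nu\ge0,\qquad \kappa(q):=(q+a)\,\varepsilon(q)\,\bigl[m(q)-\varepsilon(q)\bigr]. \label{eq:key}
\end{equation}

\emph{Step 4--The Gaussian problem.} We have
\begin{equation}
F_\pi'(q)=\alpha\bigl[\varepsilon(q)-m(q)_+\bigr]. \label{eq:Fprime}
\end{equation}
So $\kappa$ vanishes at every critical point of $F_\pi$.

\begin{lemma}\label{lem:two}
For $0<b\le a$ and $\mu\ge0$, the function $F_\pi$ has at most two critical points in $(0,1-a]$ and at most one with $q>1-a$. In particular, it has at most one maximizer in each of these two ranges.
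\end{lemma}

\begin{IEEEproof}
For $q>1-a$ we have $F_\pi'=\alpha\varepsilon$, which is strictly decreasing. On $(0,1-a]$, the critical points are roots of
\begin{equation*}
T(q):=b(q+a)-\mu q(q+a)(q+b)-\alpha q(q+b)(1-q-a).
\end{equation*}
This polynomial is nonzero and has degree at most three. Since $T(-a)=-\alpha a(a-b)\le0$ and $T(-b)=b(a-b)\ge0$, one of its roots is negative. So at most two are positive. Two maximizers in $(0,1-a]$ would have a third critical point between them.
\end{IEEEproof}

Let $M$ be the set of maximizers of $F_\pi$. For $w\in[0,\infty)^3$, put
\begin{equation*}
\theta_w(q):=-\alpha w_1\varepsilon(q)+\frac{w_2}{q+b}+w_3q.
\end{equation*}

\begin{lemma}\label{lem:dir}
Let $0<b\le a<1$ and $\mu>0$, and let $\nu$ be the measure of Step 3. There is a nonzero $w\in[0,\infty)^3$ such that $\int\theta_w\,d\nu\ge\max_{q\in M}\theta_w(q)$.
\end{lemma}

\begin{IEEEproof}
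The set $M$ is nonempty because $\mu>0$. If $M=\{q_1\}$, take $w=(0,(q_1+b)^2,1)$. Then $\theta_w$ attains its minimum at $q_1$, and the claim follows.

Otherwise $M=\{q_1,q_2\}$ with $q_1\le1-a<q_2$. By \eqref{eq:Fprime}, $\varepsilon(q_2)=0$ and $m(q_1)=\varepsilon(q_1)$. The latter is positive because $\varepsilon$ is decreasing, so $q_1<1-a$. Therefore $\kappa(q_1)=\kappa(q_2)=0$, and
\begin{equation*}
\kappa'(q_1)=-\frac{(q_1+a)\,m(q_1)\,F_\pi''(q_1)}{\alpha}\ge0,\qquad
\kappa'(q_2)=(q_2+a)\,\varepsilon'(q_2)\,m(q_2)>0.
\end{equation*}

Let $B(q):=q(q+b)\kappa(q)$. Since $\kappa=(1-q-a)\varepsilon-(q+a)\varepsilon^2$ and $\alpha q(q+b)\varepsilon=b-\mu q(q+b)$, the function $B$ differs by a polynomial of degree at most three from
\begin{equation*}
-\frac{b^2(q+a)}{\alpha^2q(q+b)}=-\frac{b}{\alpha^2}\Bigl(\frac aq-\frac{a-b}{q+b}\Bigr).
\end{equation*}
Consequently $B''''<0$ on $(0,\infty)$. Let $R$ be the polynomial of degree at most three that matches $B$ and $B'$ at $q_1$ and $q_2$. The remainder formula for Hermite interpolation gives $B\le R$ on $(0,\infty)$.

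Now $R(q_1)=R(q_2)=0$, $R'(q_1)\ge0$ and $R'(q_2)>0$. Hence $R(q)=c(q-q_1)(q-q_2)(q-q_3)$ with $c>0$ and $q_1\le q_3<q_2$. Partial fractions give
\begin{equation*}
\frac{R(q)}{c\,q(q+b)}=q-\frac{A_0}{q}+\frac{A_1}{q+b}+\text{const},\qquad
A_0=\frac1b\prod_{i=1}^3q_i,\quad A_1=\frac1b\prod_{i=1}^3(q_i+b).
\end{equation*}
Up to an additive constant, this is $\theta_w$ with $w=(A_0,A_1-A_0,1)$, and all three entries of $w$ are positive. The left side vanishes on $M$ and is at least $\kappa/c$ everywhere. The claim follows from \eqref{eq:key}.
\end{IEEEproof}

The role of $\theta_w$ is the following. Let $\pi^r:=(a+rw_1,\,b-rw_2,\,\mu-rw_3)$ for $r\ge0$. Evaluating $\Phi_{\pi^r}$ at the maximizer for $\pi$, and using \eqref{eq:std}, \eqref{eq:D} and \eqref{eq:moments}, we find
\begin{equation}
\liminf_{r\downarrow0}\frac{v(\pi^r)-v(\pi)}{r}\ge-\alpha w_1D+w_2J(S_b)+w_3\|X\|^2=\int\theta_w\,d\nu. \label{eq:dv}
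\end{equation}
On the other hand, Danskin's theorem \cite{Dan} states that the one-sided derivative of a maximum over a compact set is the largest derivative among the maximizers. By \eqref{eq:Fprime}, it gives
\begin{equation}
\lim_{r\downarrow0}\frac{g(\pi^r)-g(\pi)}{r}=\max_{q\in M}\Bigl[-\alpha w_1m(q)_++\frac{w_2}{q+b}+w_3q\Bigr]=\max_{q\in M}\theta_w(q). \label{eq:dg}
\end{equation}

\emph{Step 5--Proving $v=g$ for $\mu=0$.} In this case $\Phi_\pi$ need not have a maximizer, so we pass to a limit. We allow $q=\infty$, with $F_\pi(\infty)=0$. Then $F_\pi$ and its derivatives in $a$ and $b$ are continuous on $(0,\infty]$. The set $M$ is nonempty and depends upper semicontinuously on $(a,b)$. Formula \eqref{eq:dg} remains valid with $w_3=0$, the term for $q=\infty$ being zero. Since $F_\pi<0$ at every finite $q\ge1-a$, Lemma~\ref{lem:two} shows that $M$ contains at most one finite point $q_1$, and that $q_1<1-a$.

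Suppose that $v>g$ at $(a_0,b_0,0)$. Then $a_0<1$ by \eqref{eq:face1}. Choose $\delta>0$ smaller than the excess $v-g$ at this point, and choose $\mu_j\downarrow0$. Let $(a_j,b_j)$ maximize
\begin{equation}
v(a,b,\mu_j)-g(a,b,0)+\delta(a-b) \label{eq:touch0}
\end{equation}
over $[a_0,1]\times[0,b_0]$. Passing to a subsequence, we may assume that $(a_j,b_j)\to(a,b)$. By uniform continuity, the limit maximizes \eqref{eq:touch0} with $\mu_j$ replaced by $0$. Since $v=g$ when $a=1$ or $b=0$, the choice of $\delta$ forces $a<1$ and $b>0$.

For large $j$, let $(X_j,V_j)$ be a maximizer for $(a_j,b_j,\mu_j)$. Let $\nu_j$, $D_j$ and $J_j$ be the associated $\nu$, $D$ and $J(S_b)$. We have $\|V_j\|^2\le D_j\le1/a_j$ and $J_j\le1/b_j$. Moreover,
\begin{equation}
\mu_j\|X_j\|^2\le2\bigl[v(a_j,b_j,\mu_j/2)-v(a_j,b_j,\mu_j)\bigr]\to0. \label{eq:small}
\end{equation}
Moving from $(a_j,b_j)$ in a direction $(w_1,-w_2)$ with $w_1,w_2\ge0$ cannot increase \eqref{eq:touch0}. By \eqref{eq:dv}, \eqref{eq:dg} and the upper semicontinuity of $M$,
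\begin{equation}
\limsup_j\,(w_2J_j-\alpha w_1D_j)+\delta(w_1+w_2)\le\max_{q\in M}\Bigl[-\alpha w_1m(q)_++\frac{w_2}{q+b}\Bigr], \label{eq:lim}
\end{equation}
where $M$ refers to $(a,b,0)$.

If $M=\{\infty\}$, the choice $(w_1,w_2)=(0,1)$ contradicts $J_j\ge0$. Otherwise let $s_1:=b/q_1$ and take $(w_1,w_2)=(1,s_1)$. By \eqref{eq:Fprime}, $\alpha m(q_1)=s_1/(q_1+b)$, so the right side of \eqref{eq:lim} is zero. Hence
\begin{equation}
\liminf_j\,(\alpha D_j-s_1J_j)\ge\delta. \label{eq:contra}
\end{equation}

We now show that \eqref{eq:contra} contradicts \eqref{eq:key}. Let $\varepsilon_0$ and $\kappa_0$ denote $\varepsilon$ and $\kappa$ with $\mu$ set to zero. From $\varepsilon=\varepsilon_0-\mu/\alpha$ we get
\begin{equation*}
\kappa\le\kappa_0+\frac\mu\alpha(q+a)(1+2\varepsilon_0).
\end{equation*}
By \eqref{eq:moments} and \eqref{eq:small}, the integral of the last term against $\nu_j$ tends to zero. So $\int\kappa_0\,d\nu_j\ge-o(1)$, where $\kappa_0$ is formed with $(a_j,b_j)$.

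In the variable $s=b/q$,
\begin{equation*}
\alpha(q+b)\kappa_0(q)=\chi(s):=(1-a)s-b-\frac{s^2}{\alpha}-\frac{a-b}{\alpha b}\cdot\frac{s^3}{1+s}.
\end{equation*}
The function $\chi$ is strictly concave on $s\ge0$. At the limit point $(a,b)$ we have $\chi(s_1)=0$. We also have $\chi'(s_1)<0$. Indeed, otherwise $\chi<0$ for all $s<s_1$, so $F_\pi'>0$ on $(q_1,1-a)$, and $q_1$ would not be a maximizer.

Let $\chi_j$ be the function $\chi$ formed with $(a_j,b_j)$. Bound it by its tangent at $s_1$, and integrate against $d\nu_j/(q+b_j)$. By \eqref{eq:moments}, this measure has mass $J_j$ and the integral of $s$ is $\alpha D_j+\mu_j$. Thus
\begin{equation*}
-o(1)\le\chi_j(s_1)J_j+\chi_j'(s_1)\,(\alpha D_j+\mu_j-s_1J_j).
\end{equation*}
Since $\chi_j(s_1)\to0$ and $\chi_j'(s_1)\to\chi'(s_1)<0$, this contradicts \eqref{eq:contra}. Hence $v=g$ when $\mu=0$.

\emph{Step 6--Proving $v=g$ for $\mu>0$.} Suppose that $v>g$ at $(a_0,b_0,\mu_0)$. Consider the continuous function
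\begin{equation}
v(\pi)-g(\pi)+\delta(a-b-\mu) \label{eq:touch}
\end{equation}
on the box $[a_0,1]\times[0,b_0]\times[0,\mu_0]$. By Steps 1 and 5, $v=g$ on the faces $a=1$, $b=0$ and $\mu=0$. For small $\delta>0$, the maximum of \eqref{eq:touch} is therefore attained at a point $\pi$ on none of these faces.

Take $w$ from Lemma~\ref{lem:dir}. Then $\pi^r$ lies in the box for small $r>0$. By \eqref{eq:dv} and \eqref{eq:dg}, the lower right derivative of \eqref{eq:touch} along $\pi^r$ is at least
\begin{equation*}
\int\theta_w\,d\nu-\max_{q\in M}\theta_w(q)+\delta(w_1+w_2+w_3)>0.
\end{equation*}
This contradicts the maximality of $\pi$, and Theorem~\ref{thm:ext} is proved.

\section{Proof of Theorem~\ref{thm:epi}}\label{sec:epi}

We first identify a family of global maximizers of $L$. Take $a=b$ and $q_1,p_1>0$, and put $u=p_1/(q_1+b)$ and $s=b/q_1$. Differentiation shows that $(q_1,p_1)$ is a stationary point of $L$ if and only if
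\begin{equation}
\lambda=\frac{\alpha}{q_1+b+p_1},\qquad \mu=\frac{s}{q_1+b}\Bigl(1-\frac{\alpha}{\alpha_0}\Bigr),\qquad\text{where }\alpha_0:=\frac{s(1+u)}{u}. \label{eq:stat}
\end{equation}

\begin{lemma}\label{lem:unique}
Let $a=b$, $\alpha>0$ and $\mu\ge0$. If \eqref{eq:stat} holds and $\zeta(u)\ge\xi(s)$, then $(q_1,p_1)$ is the only maximizer of $L$.
\end{lemma}

\begin{IEEEproof}
Rescale so that $\lambda=\alpha$. It suffices to show that $q_1$ is the only maximizer of $F_\pi$ on $(0,\infty)$. Since $\mu\ge0$, we have $\alpha\le\alpha_0$, and
\begin{equation*}
F_\pi=\frac{\alpha}{\alpha_0}F_0+\Bigl(1-\frac{\alpha}{\alpha_0}\Bigr)F_1,
\end{equation*}
where
\begin{equation*}
F_0(q):=\alpha_0\gamma(q+b)-\log\Bigl(1+\frac bq\Bigr),\qquad F_1(q):=-\log\Bigl(1+\frac bq\Bigr)-\frac{sq}{q_1+b}.
\end{equation*}
Both functions are stationary at $q_1$, and $F_1$ is strictly concave.

Since $q_1+b=1/(1+u)$, we have $F_0(q_1)=s[\zeta(u)-\xi(s)]\ge0$. On the other hand, $F_0\to-\infty$ as $q\downarrow0$, and for $q\ge1-b$ the function $F_0$ is negative, has positive derivative and tends to zero. So $F_0$ attains its maximum at some $q'$. It also has a local minimum to the right of both $q_1$ and $q'$. All its critical points lie in $(0,1-b)$, and by Lemma~\ref{lem:two} there are at most two. Hence $q'=q_1$.
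\end{IEEEproof}

Now let $X$, $Z$ and $V$ be as in Theorem~\ref{thm:epi}, with $\zeta(u)\ge\xi(s)$. Choose $q_1=b/s$ and $p_1=P$, so that $u$ and $s$ have the same values as above. Take $\alpha=\alpha_0$, $\mu=0$ and $\lambda$ as in \eqref{eq:stat}. Since $H(X+Z)-H(X)=\log(1+s)$, Theorem~\ref{thm:ext} and Lemma~\ref{lem:unique} give
\begin{equation*}
H(X+Z+V)-H(X+Z)\le\log(1+u).
\end{equation*}
This says that $N(X+Z+V)\le N(X+Z)+\frac Pb[N(X+Z)-N(X)]$, which is \eqref{eq:costa}.

For the converse, let $\zeta(u)<\xi(s)$, put $y=\log(1+s)$, and define
\begin{equation*}
\Psi(t):=t\log\Bigl(1+\frac{P}{tb}\bigl(1-e^{-y/t}\bigr)\Bigr).
\end{equation*}
Then $\Psi(1)=\log(1+u)$ and $\Psi'(1)=\frac{u}{1+u}[\zeta(u)-\xi(s)]<0$. So $\Psi(t)>\log(1+u)$ for some rational $t=k/n<1$.

Let $X$ and $V$ be Gaussian with independent coordinates. On the first $k$ coordinates, give them variances $q$ and $P/t$. On the others, give them variances $q'$ and $0$. For large $q'$, choose $q$ so that $H(X+Z)-H(X)=y$. As $q'\to\infty$, the difference $H(X+Z+V)-H(X+Z)$ tends to $\Psi(t)$. Hence \eqref{eq:costa} fails for large $q'$.

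\section{Proof of Theorem~\ref{thm:sec}}\label{sec:sec}

For achievability, divide the block into two slots of relative lengths $t$ and $1-t$. Transmitter 1 uses Gaussian wire-tap codes \cite{LH} of powers $x$ and $x'$, designed against an eavesdropper that observes $\sqrt\eta X_1+G_2$. Transmitter 2 uses an independent Gaussian codebook of power $P_2/t$ in the first slot and is silent in the second. Receiver 2 treats interference as noise. These codes achieve the rates \eqref{eq:region}. They satisfy \eqref{eq:secr} because $I(W_1;Y_2)\le I(W_1;\sqrt\eta X_1+G_2)$.

We turn to the converse. For independent inputs with $\|X_k\|^2\le P_k$, let
\begin{equation*}
r_1:=\tfrac1n\bigl[I(X_1;Y_1)-I(X_1;Y_2|X_2)\bigr],\qquad r_2:=\tfrac1nI(X_2;Y_2).
\end{equation*}
The vector $S:=\sqrt\eta X_1+G_2$ is a stochastically degraded version of $Y_1$, so $r_1\ge0$.

Fano's inequality gives $R_2\le r_2+o(1)$. Since $X_2$ is a function of $W_2$, Fano's inequality and \eqref{eq:secr} also give
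\begin{equation*}
I(W_1;S)=I(W_1;Y_2,W_2)=I(W_1;Y_2)+I(W_1;W_2|Y_2)=o(n).
\end{equation*}
By degradedness, $I(X_1;Y_1|W_1)\ge I(X_1;S|W_1)$. Therefore
\begin{equation*}
nR_1\le I(W_1;Y_1)-I(W_1;S)+o(n)\le nr_1+o(n).
\end{equation*}
The theorem now follows from the next lemma.

\begin{lemma}\label{lem:pair}
Assume \eqref{eq:cond}. Then $(r_1,r_2)$ satisfies \eqref{eq:region} for some $0<t\le1$ and $0\le x\le x'$ with $tx+(1-t)x'\le P_1$.
\end{lemma}

\begin{IEEEproof}
Let $X:=\sqrt\eta\,Y_1$, $V:=X_2$, $a=b:=1-\eta$ and $\bar q:=\eta(1+P_1)$. Then $\|X\|^2\le\bar q$, and $X+Z_b$ has the law of $S$. Hence
\begin{equation*}
2r_1=H(X)-H(X+Z_b)+\log\frac1\eta,\qquad 2r_2=H(X+Z_b+V)-H(X+Z_b).
\end{equation*}
By Theorem~\ref{thm:ext}, for all $\alpha,\mu,\lambda\ge0$,
\begin{equation}
2(r_1+\alpha r_2)\le\sup L+\log\frac1\eta+\mu\bar q+\lambda P_2. \label{eq:dual}
\end{equation}

Define
\begin{equation*}
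f_1(q):=\frac12\log\frac{q}{\eta(q+b)},\qquad f_2(q,p):=\Cs\Bigl(\frac{p}{q+b}\Bigr).
\end{equation*}
Under the substitution $q=\eta(1+x)$, these become $f(x)$ and $\Cs(p/(1+\eta x))$. In particular, $f_1(q)\ge0$ if and only if $q\ge\eta$.

Consider the following program over the laws of a random pair $(q,p)$ in $(0,\infty)\times[0,\infty)$:
\begin{equation*}
\text{maximize }\E f_1(q)\quad\text{subject to}\quad \E f_2(q,p)\ge r_2,\quad \E q\le\bar q,\quad \E p\le P_2.
\end{equation*}
The constraints can be met strictly, because $r_2\le\Cs(P_2)<\Cs(P_2/b)$. The optimal value $\omega$ is attained. Indeed, a maximizing sequence is tight, since the means are bounded and $f_1$ is bounded above and tends to $-\infty$ as $q\downarrow0$. Along a weakly convergent subsequence, $\E f_1$ is upper semicontinuous, the means are lower semicontinuous, and $\E f_2$ converges because $0\le f_2\le\Cs(p/b)=o(p)$.

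By Lagrange duality, there are $\alpha,\mu,\lambda\ge0$ for which the right side of \eqref{eq:dual} equals $2(\omega+\alpha r_2)$. Hence $r_1\le\omega$. Moreover, an optimal law is concentrated on the maximizers of $L$, and $\E p=P_2$ if $\lambda>0$.

If $\alpha=0$, then $q$ is constant by the strict concavity of $f_1$, and $r_2\le f_2(q,P_2)$ by Jensen's inequality. Since $f_1(q)=\omega\ge r_1\ge0$, we have $q\ge\eta$. The claim holds with $t=1$ and $x=x'=q/\eta-1$.

If $\alpha>0$, then $\lambda>0$, since $\sup L$ is finite. By Lemma~\ref{lem:two}, applied after rescaling, the optimal law puts some mass $t>0$ on a point $(q_1,p_1)$ with $p_1=P_2/t$. Any remaining mass is on a single point $(q_2,0)$ with $q_2>q_1$. It suffices to show that $q_1\ge\eta$, for then we may take $x=q_1/\eta-1$ and $x'=q_2/\eta-1$ (with $x'=x$ if $t=1$).

If $t=1$, the bound $q_1\ge\eta$ follows from $f_1(q_1)=\omega\ge0$. Suppose that $t<1$ and $q_1<\eta$. Then $u=p_1/(q_1+b)>P_2$ and $s=b/q_1>(1-\eta)/\eta$. The right side of \eqref{eq:cond} is $\xi((1-\eta)/\eta)$, so $\zeta(u)>\xi(s)$. By Lemma~\ref{lem:unique}, $(q_1,p_1)$ is then the only maximizer of $L$. This contradicts $t<1$.
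\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:zic}}\label{sec:zic}

We keep the notation of Section~\ref{sec:sec}. Fano's inequality and the Gaussian bound on $h(Y_2)$ give, up to terms that vanish as $n\to\infty$,
\begin{equation}
R_1+R_2\le r_1+\tfrac1nI(X_1,X_2;Y_2)\le r_1+\Cs(\eta P_1+P_2),\qquad R_2\le r_2. \label{eq:fano}
\end{equation}
We also have $R_1\le\Cs(P_1)=R_1(P_1)$ and $R_2\le\Cs(P_2)=R_2(0)$.

For the first part, let $q_1=\eta(1+x)$ and $p_1=P_2$. The values of $u$ and $s$ in Section~\ref{sec:epi} are then those in the theorem. Take $\alpha=\alpha_0=\beta-1$, $\mu=0$ and $\lambda$ as in \eqref{eq:stat}. By Lemma~\ref{lem:unique} and \eqref{eq:dual},
\begin{equation*}
r_1+\alpha r_2\le f(x)+\alpha R_2(x).
\end{equation*}
Combining this with \eqref{eq:fano} and \eqref{eq:sup} yields $R_1+\beta R_2\le R_1(x)+\beta R_2(x)$.

As $x$ decreases, both $u$ and $s$ increase. So if $\zeta(u)\ge\xi(s)$ holds at $x=P_1$, it holds for all $x\in[0,P_1]$. An achievable pair with $R_2\le R_2(P_1)$ lies in the rectangle for $x=P_1$. Any other achievable pair has $R_2=R_2(x)$ for some $x$, and then $R_1\le R_1(x)$.

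For the second part, take $t$, $x$ and $x'$ from Lemma~\ref{lem:pair}, and note that $x\le P_1$. Let transmitter 1 use power $P_1$ throughout. In a fraction $t$ of the time, use superposition coding with private power $x$, and give transmitter 2 power $P_2/t$. In the remaining time, keep transmitter 2 silent. This achieves a pair $(R_1',R_2')$ with $R_2'\ge r_2$ and
\begin{equation*}
R_1'+R_2'=t\bigl[f(x)+\Cs(\eta P_1+P_2/t)\bigr]+(1-t)\bigl[f(P_1)+\Cs(\eta P_1)\bigr].
\end{equation*}
Since $f\le\frac12\log(1/\eta)$, \eqref{eq:fano} and Lemma~\ref{lem:pair} give
\begin{equation*}
R_1+R_2-(R_1'+R_2')\le\Cs(\eta P_1+P_2)-\Cs(\eta P_1)+\tfrac12\log\tfrac1\eta-f(P_1)=\Gamma.
\end{equation*}

If $(R_1-\Gamma)_+\le R_1'$, then $(R_1',R_2')$ dominates $((R_1-\Gamma)_+,R_2)$. Otherwise, time-share between $(R_1',R_2')$ and $(R_1(P_1),R_2(P_1))$ so that the first rate equals $R_1-\Gamma$. The second of these pairs has sum rate $f(P_1)+\Cs(\eta P_1+P_2)$, which is at least $R_1'+R_2'$ because $\Cs$ is concave and $f$ is increasing. Hence the resulting second rate is at least $R_2$. Letting $n\to\infty$ completes the proof.

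\section{Conclusions}\label{sec:con}

We have found the exact range in which Costa's EPI holds with an arbitrary second increment, and have shown that Gaussian vectors solve the underlying extremal problem for all weights. The main consequence is the secrecy capacity region in Theorem~\ref{thm:sec}, for all values of the interfering power.

Two gaps remain. First, when \eqref{eq:cond} fails, \eqref{eq:dual} is still an outer bound but need not be tight. The reason is that Theorem~\ref{thm:ext} does not use the fact that $\sqrt\eta\,Y_1$ already contains Gaussian noise. Second, without secrecy, the bound on $h(Y_2)$ in \eqref{eq:fano} is not tight for schemes whose received power varies between slots. We have therefore not determined the capacity region of the Z-interference channel for all parameters, and Theorem~\ref{thm:zic} gives only an approximation where power control is needed.

\appendices

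\section{Proof of Lemma~\ref{lem:reg}}

For the first part, let $p_r$ be the density of $U_r:=A+rB+Z_t$. By \cite[Proposition~2]{PW},
\begin{equation*}
|\nabla\log p_r(y)|\le\frac{3|y|+4\E|A+rB|}{t}.
\end{equation*}
Also, $\nabla\log p_r(y)$ is continuous in $(r,y)$. The nonnegativity of relative entropy gives
\begin{equation*}
\E\bigl[\log p_r(U_0)-\log p_r(U_r)\bigr]\le h(U_r)-h(U_0)\le\E\bigl[\log p_0(U_0)-\log p_0(U_r)\bigr].
\end{equation*}
Write each difference of logarithms as the integral of the gradient along the segment from $U_0$ to $U_r$. After division by $r$, the integrands are dominated, for $|r|\le1$, by a constant times $(1+|U_0|+|B|)|B|$. Both bounds therefore converge to $-\E[B^\T\nabla\log p_0(U_0)]$ as $r\to0$, which proves the claim.

For the second part, the densities $p_j$ of $A_j+Z_t$ converge pointwise and are bounded by a common constant $c\ge1$. So the entropy integrals converge on every ball. Separating the cases $p_j(y)\ge e^{-|y|}$ and $p_j(y)<e^{-|y|}$, we have
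\begin{equation*}
p_j(y)\,|\log p_j(y)|\le p_j(y)\,(\log c+|y|)+e^{-|y|/2}.
\end{equation*}
Since the second moments are bounded, the integral of the right side over $\{|y|>R\}$ tends to zero as $R\to\infty$, uniformly in $j$. The same bound holds for the limiting density, and the claim follows.

\end{document}
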